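\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of collision avoidance\\ in the singular Cucker--Smale model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Cucker--Smale particles interacting through the weight
$\psi(s)=s^{-\alpha}$. Carrillo, Choi, Mucha and Peszek proved that for
$\alpha\geq1$ particles starting from distinct positions never collide, so that
the system has a unique global smooth solution. We give a short direct proof of
this theorem. It combines a known dissipation inequality for the sum of the
relative speeds with the chain rule, and needs no analysis of colliding groups.
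The proof yields an explicit lower bound on the distances between particles that
does not depend on time. It also applies to the shifted weight
$(s-\delta)^{-\alpha}$, $\delta\geq0$, in the whole range $\alpha\geq1$.
\end{abstract}

\section{Introduction}

Models of flocking describe how a group of agents arrives at a common motion
through pairwise interactions. In the model of Cucker and Smale \cite{CS} (CS for
short), each of $N\geq2$ particles adjusts its velocity towards the velocities of
the others:
\begin{equation}\label{cs}
\dot x_i=v_i,\qquad
\dot v_i=\frac1N\sum_{j\neq i}\psi(|x_i-x_j|)(v_j-v_i),
\qquad i=1,\dots,N,
\end{equation}
starting from
\begin{equation}\label{data}
(x_i,v_i)(0)=(x_{i0},v_{i0})\in\R^d\times\R^d,\qquad i=1,\dots,N.
\end{equation}
The communication weight $\psi\geq0$ sets the strength of the interaction at a
given distance. We are concerned with the singular weight
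\begin{equation}\label{psi}
\psi(s)=s^{-\alpha},\qquad \alpha>0,
\end{equation}
for which the equations lose their meaning when two particles meet. A survey of
this model is given in \cite{MMPZ}.

Ha and Liu \cite{HL} studied flocking for the weight \eqref{psi} by pairing the
velocity fluctuation with a primitive of $\psi$. For $\alpha<1$ collisions do
occur \cite{P}. For $\alpha\geq1$, Ahn, Choi, Ha and Lee \cite{ACHL} excluded
them for a class of initial data. Carrillo, Choi, Mucha and Peszek
\cite[Theorem~2.1]{CCMP} then excluded them for all data with distinct positions.

The proof in \cite{CCMP} is by contradiction. It selects a group of particles
that meet at the first collision time and splits the forces into those inside the
group and those from outside. The outer forces are bounded using the maximum
principle for the velocities. The inner weights are compared with the weight at
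the size of the group. This leads to a system of differential inequalities which
prevents the group from collapsing. The shortest version of this argument known
to us is that of Dietert and Shvydkoy \cite[Section~2.1]{DS}, who close the
system with a Lyapunov functional. Colliding groups are also the basis of the
extensions to nonlinear couplings \cite{M,CFP} and to graphs \cite{JKLS}.

Our aim is to prove the theorem without any of these steps. Let $\Psi$ be a
primitive of $\psi$. By the chain rule,
\begin{equation}\label{idea}
\Big|\frac{d}{dt}\Psi(|x_i-x_j|)\Big|\leq\psi(|x_i-x_j|)\,|v_i-v_j|.
\end{equation}
Summed over all pairs, the right-hand side is at most $N/2$ times the rate at
which $\sum_{i<j}|v_i-v_j|$ decreases. Hence $\Psi(|x_i-x_j|)$ stays bounded,
whereas for $\alpha\geq1$ a collision would send it to $-\infty$.

The dissipation estimate used here is not new. Hendrickx and Tsitsiklis
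\cite[Theorem~1(b)]{HT} proved that the pairwise interaction terms are integrable
in time for a class of consensus systems containing all symmetric ones. The
differential inequality for $\sum_{i<j}|v_i-v_j|$ is, up to the constant, the case
$p=1$ of an inequality in \cite[Section~2]{DS}. There it is used to prove
alignment, while collisions are treated separately as described above. The bound
\eqref{idea} is also standard: in \cite[Section~4.2]{JKLS}, for example, it is
integrated along the edges of a colliding group that forms a directed tree. Our
contribution is the observation that these two facts alone give the whole
theorem. We prove the dissipation estimate in full, so the only outside results
needed are basic calculus and the local theory of ordinary differential equations.

The argument also gives more, since it keeps the distances bounded below for all
times. This was left open in \cite[Remark~2.2]{CCMP}, and the lower bounds of
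\cite{DS}, valid for $\alpha\geq2$, decay in time. Bounds uniform in time have
been obtained under further hypotheses, for instance on the line \cite{ZZ} and
for flocking solutions with $\alpha>1$ \cite{B}; see also \cite{YYC}. Finally, the
same proof covers the system with expanded singularity,
\begin{equation}\label{dcs}
\dot x_i=v_i,\qquad
\dot v_i=\frac1N\sum_{j\neq i}\psi(|x_i-x_j|-\delta)(v_j-v_i),
\qquad \delta\geq0,
\end{equation}
for every $\alpha\geq1$. In \cite{CCMP} this system required a different method
and the assumption $\alpha\geq2$.

Section~\ref{sec:global} contains the complete proof of global existence and
absence of collisions for \eqref{cs}. Section~\ref{sec:distance}, which is not
needed for that proof, treats \eqref{dcs} and writes out the bounds on the
distances.

\section{Global existence and absence of collisions}\label{sec:global}

Throughout, $|\cdot|$ is the Euclidean norm, and
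\[
r_{ij}:=|x_i-x_j|,\qquad
K:=\frac N2\sum_{i<j}|v_{i0}-v_{j0}|,\qquad
\Psi(s):=\begin{cases}
\ln s&\text{if }\alpha=1,\\[1mm]
\dfrac{s^{1-\alpha}}{1-\alpha}&\text{if }\alpha\neq1.
\end{cases}
\]
We start with the dissipation estimate (cf.\ \cite{HT,DS}). It uses only the
sign and the symmetry of the weights.

\begin{prop}\label{prop}
Let $0<T\leq\infty$, and let $\psi_{ij}=\psi_{ji}\geq0$, $i\neq j$, be continuous
functions on $[0,T)$. If $v_1,\dots,v_N\in C^1([0,T);\R^d)$ satisfy
$\dot v_i=\frac1N\sum_{j\neq i}\psi_{ij}(v_j-v_i)$ and $v_i(0)=v_{i0}$, then
\begin{equation}\label{diss}
\sum_{i<j}\int_0^T\psi_{ij}\,|v_i-v_j|\,dt\leq K.
\end{equation}
\end{prop}

\begin{proof}
Put $e_{ik}:=(v_i-v_k)/|v_i-v_k|$ if $v_i\neq v_k$, and $e_{ik}:=0$ otherwise.
The function $|v_i-v_k|$ is locally Lipschitz. Wherever it is differentiable in
$(0,T)$, its derivative is $e_{ik}\cdot(\dot v_i-\dot v_k)$; at a zero this holds
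because the function has a minimum there. Using $e_{ki}=-e_{ik}$ and then
$\psi_{ij}=\psi_{ji}$, we get for almost every $t$
\[
\frac{d}{dt}\sum_{i<k}|v_i-v_k|
=\sum_{i,k}e_{ik}\cdot\dot v_i
=-\frac1N\sum_{i<j}\psi_{ij}\sum_{k}(e_{ik}-e_{jk})\cdot(v_i-v_j).
\]
Since $v_i-v_j=|v_i-v_k|\,e_{ik}-|v_j-v_k|\,e_{jk}$, we have
\[
(e_{ik}-e_{jk})\cdot(v_i-v_j)
=\big(|v_i-v_k|+|v_j-v_k|\big)\big(1-e_{ik}\cdot e_{jk}\big).
\]
This is nonnegative for every $k$, and it equals $|v_i-v_j|$ for $k=i$ and for
$k=j$. Therefore
\[
\frac{d}{dt}\sum_{i<j}|v_i-v_j|\leq-\frac2N\sum_{i<j}\psi_{ij}\,|v_i-v_j|,
\]
and integration in time gives \eqref{diss}.
\end{proof}

The following is Theorem~2.1 of \cite{CCMP}, with a quantitative conclusion
added.

\begin{theo}\label{main}
Let $d\geq1$ and $\alpha\geq1$, and assume that $x_{i0}\neq x_{j0}$ whenever
$i\neq j$. Then \eqref{cs}--\eqref{psi} has a unique smooth solution on
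$[0,\infty)$, and no two particles ever collide. More precisely,
\begin{equation}\label{bound}
\big|\Psi(r_{ij}(t))-\Psi(r_{ij}(0))\big|\leq K
\qquad\text{for all }t\geq0,\ i\neq j,
\end{equation}
and in particular $\inf_{t\geq0}r_{ij}(t)>0$.
\end{theo}

\begin{proof}
The right-hand side of \eqref{cs} is smooth on the open set
$\Omega:=\{(x,v):r_{ij}>0\text{ for all }i\neq j\}$. So there is a unique maximal
solution in $\Omega$, smooth on an interval $[0,T)$, and if $T<\infty$ it leaves
every compact subset of $\Omega$. Apply Proposition~\ref{prop} with
$\psi_{ij}=\psi(r_{ij})$. Since $|\dot r_{ij}|\leq|v_i-v_j|$, for $t<T$ we obtain
\[
\big|\Psi(r_{ij}(t))-\Psi(r_{ij}(0))\big|
\leq\int_0^t\psi_{ij}\,|v_i-v_j|\,ds\leq K .
\]
As $\Psi(s)\to-\infty$ when $s\to0$, each $r_{ij}$ is bounded away from zero on
$[0,T)$. By \eqref{diss} again,
$|v_i(t)-v_{i0}|\leq\int_0^t|\dot v_i|\,ds\leq K/N$. If $T$ were finite, the
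positions would be bounded too, and the solution would stay in a compact subset
of $\Omega$. Hence $T=\infty$.
\end{proof}

\begin{rem}
The proof does not use the monotonicity of $\psi$. It works for every smooth
$\psi:(0,\infty)\to[0,\infty)$ with $\int_0^1\psi(s)\,ds=\infty$, if $\Psi$ is
taken to be a primitive of $\psi$. For locally Lipschitz $\psi$ it gives a unique
global $C^1$ solution.
\end{rem}

\begin{rem}
The usual two-particle example (cf.\ \cite{P,DS}) shows that both the range of
$\alpha$ and, for $N=2$, the constant in \eqref{bound} are sharp. Take $d=1$,
$r=x_2-x_1>0$ and $w=\dot r$. Then $\dot w=-\psi(r)w$, so $w+\Psi(r)$ is
constant. If $\alpha<1$ and $w(0)=-1-\Psi(r(0))$, then $w\leq-1$ and the
particles collide in finite time. If $\alpha\geq1$ and $w(0)<0$, then $r$
decreases to a positive limit $r_\infty$ and $w\to0$. Thus
$\Psi(r(0))-\Psi(r_\infty)=|w(0)|=K$.
\end{rem}

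\section{Uniform bounds on the distance between particles}\label{sec:distance}

We now turn to \eqref{dcs}, and write $g_{ij}:=r_{ij}-\delta$ for the gap between
two particles. The case $\delta=0$ is the system \eqref{cs}.

\begin{theo}\label{shift}
Let $d\geq1$, $\alpha\geq1$ and $\delta\geq0$, and assume that
$|x_{i0}-x_{j0}|>\delta$ whenever $i\neq j$. Then \eqref{dcs}, with the data
\eqref{data} and the weight \eqref{psi}, has a unique smooth solution on
$[0,\infty)$. For all $t\geq0$ and $i\neq j$,
\begin{align*}
e^{-K}g_{ij}(0)\leq g_{ij}(t)&\leq e^{K}g_{ij}(0)
&&\text{if }\alpha=1,\\
g_{ij}(t)&\geq\big(g_{ij}(0)^{1-\alpha}+(\alpha-1)K\big)^{-1/(\alpha-1)}
&&\text{if }\alpha>1.
\end{align*}
\end{theo}

\begin{proof}
The weights $\psi_{ij}=\psi(g_{ij})$ are symmetric and nonnegative, and
$|\dot g_{ij}|\leq|v_i-v_j|$. So the proof of Theorem~\ref{main} applies with
$g_{ij}$ in place of $r_{ij}$. It gives global existence and
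$|\Psi(g_{ij}(t))-\Psi(g_{ij}(0))|\leq K$. Solving for $g_{ij}(t)$ yields the
stated bounds.
\end{proof}

\begin{rem}
These bounds are uniform in time but depend on $N$. For $\alpha\geq2$,
\cite[Theorem~3.1]{CCMP} gives averaged bounds that are uniform in $N$ but depend
on time. For completeness we recall how they follow from the energy identity,
essentially as in \cite[Section~2.1]{DS}. The energy $E:=\frac1N\sum_i|v_i|^2$
satisfies $\dot E=-\frac1{N^2}\sum_{i\neq j}\psi_{ij}|v_i-v_j|^2$. If $\Phi$ is a
primitive of $\sqrt\psi$, the chain rule and the Cauchy--Schwarz inequality give
\[
\frac1{N^2}\sum_{i\neq j}\big|\Phi(g_{ij}(t))-\Phi(g_{ij}(0))\big|^2
\leq\frac t{N^2}\sum_{i\neq j}\int_0^t\psi_{ij}|v_i-v_j|^2\,ds\leq tE(0).
\]
For $\alpha=2$, the average $\frac1{N^2}\sum_{i\neq j}\ln g_{ij}$ therefore
changes on $[0,t]$ by at most $\sqrt{tE(0)}\leq\frac12(t+E(0))$. For $\alpha>2$,
the triangle inequality shows that
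$\mathcal L:=\frac1{N^2}\sum_{i\neq j}g_{ij}^{2-\alpha}$ satisfies
\[
\mathcal L(t)\leq\Big(\sqrt{\mathcal L(0)}+\tfrac{\alpha-2}2\sqrt{tE(0)}\Big)^2
\leq(1+t)\Big(\mathcal L(0)+\tfrac{(\alpha-2)^2}4E(0)\Big).
\]
\end{rem}

\end{document}
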